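# A short proof of the cube-root lower bound for the top SOS level line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the low temperature $(2+1)$D Solid-On-Solid model on $[\![1,L]\!]^2$ with zero boundary conditions and a floor at height $0$. Caddeo, Kim and Lubetzky proved that, along an interval of length $2L^{2/3}$ in the middle of a side, the top level line keeps a distance of order at least $L^{1/3}$ from that side. Their proof uses a no-pinning theorem, Ornstein–Zernike theory and limit theorems for random walks in a half-plane. We give a short proof that never estimates the interaction between a contour and a wall. Monotonicity replaces the wall by an event of constant probability for a free contour, and an average over vertical translations finishes the argument. The proof also bounds the probability of coming within distance $\delta L^{1/3}$ by $C\delta+o(1)$.

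## 1. Introduction

Let $\Lambda_L=[\![1,L]\!]^2$, and write $u\sim v$ for adjacent sites of $\mathbb Z^2$. The Solid-On-Solid (SOS) model with zero boundary conditions and a floor at $0$ is the probability measure

$$\pi^0_{\Lambda_L}(\varphi)\propto\exp\Big(-\beta\sum_{u\sim v}|\varphi_u-\varphi_v|\Big)$$

on functions $\varphi:\mathbb Z^2\to\mathbb Z_{\ge0}$ that vanish outside $\Lambda_L$. Throughout, $\beta$ is a large constant.

Bricmont, El Mellouki and Fröhlich [1] showed that the floor lifts the surface to a height of order $\log L$. Caputo, Lubetzky, Martinelli, Sly and Toninelli [4, 5] described the resulting shape through its level lines. The dual bonds separating heights at least $h$ from heights less than $h$ split into loops, the *$h$-level lines*. A loop is *macroscopic* if it has at least $\log^2L$ bonds. We need one fact about these loops, which identifies the top one.

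**Theorem** ([5, Theorem 2(a)]). *Fix $\beta$ large and let $H=\lfloor\frac1{4\beta}\log L\rfloor$. With probability tending to $1$, there is no macroscopic level line at any height above $H$, at most one at height $H$, and exactly one at height $H-1$.*

Let $\mathcal L_0$ be the highest macroscopic level line. For suitable sequences of $L$, its maximal distance from the central part of a side is $L^{1/3+o(1)}$ [5]. Caddeo, Kim and Lubetzky [2] proved a lower bound of order $L^{1/3}$ on its *minimal* distance along an interval of length $2L^{2/3}$. We reprove their theorem in the following form.

**Theorem 1.1.** *Fix $\beta$ large. Let $I_0=[\![\frac L2-L^{2/3},\frac L2+L^{2/3}]\!]$ and $\underline\rho(x)=\min\{y\ge0:(x,y)\in\mathcal L_0\}$. There is a constant $C=C(\beta)$ such that, for every $\delta>0$,*

$$\limsup_{L\to\infty}\ \pi^0_{\Lambda_L}\Big(\min_{x\in I_0}\underline\rho(x)<\delta L^{1/3}\Big)\le C\delta .$$

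*In particular, for every $\epsilon>0$ there is $\delta>0$ such that, for all large $L$, we have $\min_{x\in I_0}\underline\rho(x)\ge\delta L^{1/3}$ with probability at least $1-\epsilon$.*

The last sentence is [2, Theorem 1.1]. The main obstacle in [2] is that a level line interacts with the side of the box and might be pinned to it. That paper overcomes it by proving a Brownian excursion limit, using the no-pinning theorem of Ioffe, Shlosman and Toninelli [13], Ornstein–Zernike theory [3], and uniform versions of the limit theorems in cones of [8, 10]. Recently Chen, Hegde, Kim and Serio [6] proved the matching upper bound and extended the lower bound to every fixed level line from the top. Their work develops further estimates for polymers and random walks in a half-plane.

Our starting point is that outside the box the surface lies on the floor, as low as it can be. If we extend the domain below the bottom side and prescribe *any* admissible heights there, the surface can only rise. Averaging over these heights gives, roughly,

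$$\pi^0_{\Lambda_L}(B)\le\frac{\nu(A\cap B)}{\nu(A)} .$$

Here $B$ is any increasing event, $A$ is any event determined below the side, and $\nu$ is a model with one open contour in the extended domain. Under $\nu$ the bottom side is an ordinary row of the lattice, so it cannot pin the contour.

We let $B$ say that the contour comes down to $y=\delta L^{1/3}$ over $I_0$, and let $A$ forbid long chains of high sites underneath $I_0$. On $A\cap B$, the minimum of the contour lies in a window of size about $\delta L^{1/3}$. We may choose where the contour starts, so we average over order $L^{1/3}$ starting points. Translation invariance then makes the numerator $O(\delta)$. The denominator is at least the probability that a free contour follows an arch over $I_0$, and Donsker's theorem bounds this from below.

To our knowledge, the event $A$ and the average over translations are new in this problem. The other ingredients are known.

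- The exploration that produces the domain $W$ in Section 3 follows [2, 5].
- Chen and Lubetzky [7] use the FKG inequality to remove pinning on one side of a level line. Our event $G$ serves that purpose for the upper boundary.
- The Peierls bound behind Lemma 2.1(iii) is a variant of one in [4].
- Section 4 is an elementary case of the decomposition of a contour into irreducible pieces [3, 12]. It uses the positivity device of Dobrushin and Shlosman [9], as do [2, 13].

**Remark 1.2.** Besides the theorem quoted above, the proof relies only on standard tools: the FKG inequality, the Kotecký–Preiss theorem, Donsker's theorem and the renewal theorem. It bypasses the Brownian excursion and Ferrari–Spohn limit theorems of [2], and does not reprove them.

Section 2 describes the law of an open contour and states the one estimate we need on a free contour, Proposition 2.2. Section 3 deduces Theorem 1.1 from it, and Section 4 proves it.

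## 2. Contours and cluster expansion

*Sites* belong to $\mathbb Z^2$, while *vertices* and *bonds* belong to the dual lattice. Distances are measured in $\ell^\infty$. Paths and connectivity of sites refer to nearest neighbors, and the prefix $*$ allows diagonal steps. The constants $c,C>0$ may depend on $\beta$ and may change from line to line.

For a finite set $V$ and boundary heights $\tau$, let $\widehat\pi_V^\tau$ be the SOS measure on $V$ with no floor. Let $\pi_V^\tau$ be this measure conditioned to be nonnegative on $V$. Since $|s-t|$ is submodular, both measures are stochastically increasing in $\tau$ and satisfy the FKG inequality [11]: increasing events are positively correlated. This remains true when each height is conditioned to lie in a prescribed interval.

### 2.1. Open contours

Let $S=[\![0,\ell]\!]\times\mathbb Z$ and $S^\circ=[\![1,\ell-1]\!]\times\mathbb Z$, and let $a,b\in\mathbb Z+\frac12$. Consider functions $\psi:S\to\mathbb Z$ with

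$$\psi(0,y)=\mathbf 1_{\{y>a\}},\qquad \psi(\ell,y)=\mathbf 1_{\{y>b\}},\qquad \psi(x,y)=\mathbf 1_{\{y>0\}}\ \text{ for large }|y|. \tag{2.1}$$

Call a site *high* if $\psi\ge1$ there, and *low* otherwise. Start at $(0,a)$ heading right, and walk along bonds with a high site on the left and a low site on the right. Turn left whenever there is a choice. The walk repeats no bond and ends at $(\ell,b)$. Its trajectory $\gamma$ is the *contour* of $\psi$, and $\Gamma^{a,b}$ is the set of all such contours.

The length $|\gamma|$ equals the number of visits of $\gamma$ to vertices. The turning rule keeps diagonal high sites apart, so it is symmetric under left–right reflection. A contour cannot cross a path of high sites or a path of low sites.

Let $\Delta_\gamma^-$ be the set of sites bordering $\gamma$ on its right. Let $\Delta_\gamma^+$ consist of the sites bordering it on its left, together with the site diagonally outside each right turn. The sites of $\Delta_\gamma^+$ form a path from column $0$ to column $\ell$, and the turning rule gives

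$$\psi\text{ has contour }\gamma\iff \psi\ge1\text{ on }\Delta_\gamma^+\ \text{ and }\ \psi\le0\text{ on }\Delta_\gamma^- . \tag{2.2}$$

Let $\chi_\gamma:S\to\{0,1\}$ equal $1$ for large $y$ and change value exactly across the bonds of $\gamma$. It equals $1$ on $\Delta_\gamma^+$ and $0$ on $\Delta_\gamma^-$, so its contour is $\gamma$.

### 2.2. Cluster expansion

A *polymer* is a nonzero, finitely supported function $P:\mathbb Z^2\to\mathbb Z$ such that the bonds across which it changes value form a connected set. Its *size* is $\|P\|=\sum_{u\sim v}|P(u)-P(v)|$. Two polymers are *compatible* if their bonds share no vertex.

Splitting the gradient into connected components writes each finitely supported $\xi$ uniquely as a sum of compatible polymers, whose sizes add up to $\|\xi\|$. If $D$ is finite and has connected complement, then $\xi$ is supported in $D$ exactly when all its polymers are. A polymer is determined by an Euler circuit of its bonds, taken with multiplicity and oriented with the higher side on the left. Hence at most $4^n$ polymers of size $n$ contain a given vertex.

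For a family $\mathcal P$ of polymers, let $Z(\mathcal P)$ be the sum of $\prod_P e^{-\beta\|P\|}$ over its compatible subfamilies. A *cluster* is a finite set $\mathcal C$ of polymers whose bonds together form a connected set. Put $\|\mathcal C\|=\sum_{P\in\mathcal C}\|P\|$.

The Kotecký–Preiss theorem [14] states the following. Suppose that functions $\mathsf a,\mathsf d\ge0$ satisfy

$$\sum_{P\text{ incompatible with }P_0}e^{-\beta\|P\|+\mathsf a(P)+\mathsf d(P)}\le\mathsf a(P_0)\qquad\text{for every polymer }P_0 .$$

Then there are numbers $\Phi(\mathcal C)$, determined by the weights and compatibilities within $\mathcal C$, such that for finite $\mathcal P$,

$$\log Z(\mathcal P)=\sum_{\mathcal C\subset\mathcal P}\Phi(\mathcal C),\qquad \sum_{\mathcal C\text{ incompatible with }P_0}|\Phi(\mathcal C)|\,e^{\sum_{P\in\mathcal C}\mathsf d(P)}\le\mathsf a(P_0). \tag{2.3}$$

The hypothesis holds for $\mathsf a(P)=\|P\|$ and $\mathsf d(P)=(\beta-4)\|P\|$, because $\sum_{n\ge4}4^ne^{-3n}\le1$. Set $\varepsilon=e^{-\beta/2}$. Taking $P_0$ to be the indicator of a site gives, for every vertex $v$ and every $n\ge1$,

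$$\sum_{\mathcal C\ni v,\ \|\mathcal C\|\ge n}|\Phi(\mathcal C)|\le4e^{-(\beta-4)n}\le\varepsilon^n . \tag{2.4}$$

By absolute convergence, (2.3) extends to any family of polymers supported in a fixed finite set.

### 2.3. The law of an open contour

A polymer supported in $S^\circ$ is *forbidden* by $\gamma$ if it is negative somewhere on $\Delta_\gamma^+$ or positive somewhere on $\Delta_\gamma^-$. A forbidden polymer contains a vertex of $\gamma$. Otherwise it would be constant on all sites around the vertices of $\gamma$, and it vanishes in column $0$.

Call a cluster forbidden if one of its polymers is. For $D\subset S^\circ$, define

$$q_D(\gamma)=\exp\Big(-\beta|\gamma|-\sum_{\substack{\mathcal C\text{ supported in }D\\ \mathcal C\text{ forbidden by }\gamma}}\Phi(\mathcal C)\Big),\qquad q=q_{S^\circ}.$$

The *free weight* $q$ is invariant under vertical translations. By (2.4), for $d\ge1$,

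$$|\log q_D(\gamma)-\log q(\gamma)|\le|\gamma|\,\varepsilon^{d}\qquad\text{if }\operatorname{dist}(\gamma,S^\circ\setminus D)\ge d. \tag{2.5}$$

**Lemma 2.1.** *Let $D\subset S^\circ$ be finite. Let $\eta:S\setminus D\to\{0,1\}$ satisfy (2.1), with $\{\eta=0\}$ and $\{\eta=1\}$ both connected, and let $\nu=\widehat\pi_D^\eta$.*

1. *The possible contours are the $\gamma\in\Gamma^{a,b}$ with $\chi_\gamma=\eta$ off $D$, and for these $\nu(\gamma)\propto q_D(\gamma)$.*
2. *Let $r\ge1$. Given $\gamma$, with probability at least $1-|D|e^{-\beta r}$, every $*$-component of $\{\psi\ne\chi_\gamma\}$ has diameter less than $r$.*
3. *For every integer $h\ge1$, we have $\nu(\psi>-h\text{ on }D\mid\gamma)\ge(1-2e^{-4\beta h})^{|D|}$.*

We refer to these as parts (i), (ii) and (iii).

*Proof.* (i) The contour crosses neither of the connected sets $\{\eta=0\}$ and $\{\eta=1\}$, so $\chi_\gamma=\eta$ off $D$. Fix such a $\gamma$ and write $\psi=\chi_\gamma+\xi$, with $\xi$ supported in $D$. By (2.2), $\psi$ has contour $\gamma$ exactly when

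$$\xi\ge0\text{ on }\Delta_\gamma^+\quad\text{and}\quad\xi\le0\text{ on }\Delta_\gamma^- . \tag{2.6}$$

In that case the energy of $\psi$ is $|\gamma|+\|\xi\|$ plus a constant.

We claim that (2.6) holds exactly when no polymer of $\xi$ is forbidden. One direction is clear. For the other, assume (2.6). We show by induction along $\gamma$ that a polymer $P$ of $\xi$ which misses a vertex $v$ of $\gamma$ vanishes on the four sites around $v$. Since $P$ is constant on those sites, it suffices to find one zero.

At the first vertex, column $0$ provides one. Next let $v'$ follow $v$, let the bond $vv'$ separate the sites $u^\pm\in\Delta_\gamma^\pm$, and suppose that $P$ misses $v'$. If $P$ also misses $v$, then $P(u^+)=0$ by induction. If $P$ contains $v$, then all other polymers miss $v$ and vanish at $u^\pm$, so

$$0\le\xi(u^+)=P(u^+)=P(u^-)=\xi(u^-)\le0 .$$

This completes the induction. At each site of $\Delta_\gamma^\pm$, at most one polymer is therefore nonzero, and the claim follows.

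Thus $\nu(\gamma)\propto e^{-\beta|\gamma|}Z(\mathcal P_\gamma)$, where $\mathcal P_\gamma$ consists of the polymers supported in $D$ and not forbidden by $\gamma$. Divide by the partition function of all polymers supported in $D$ and apply (2.3).

(ii) Given $\gamma$, the polymers of $\xi$ form a hard-core gas on $\mathcal P_\gamma$. So each $P$ is present with probability at most $e^{-\beta\|P\|}$. If a $*$-component of $\{\xi\ne0\}$ has diameter at least $r$, its outer boundary belongs to one polymer, of size at least $2r+2$. This has probability at most $4|D|\sum_{n\ge2r+2}(4e^{-\beta})^n\le|D|e^{-\beta r}$.

(iii) By (2.2), the FKG inequality applies to $\nu(\cdot\mid\gamma)$. Since $\psi\ge\xi$, it suffices to show that $\nu(\xi_u\le-h\mid\gamma)\le2e^{-4\beta h}$ for each $u\in D$.

Suppose that $\xi_u\le-h$. For $1\le i\le h$, let $K_i$ be the component of $u$ in $\{\xi\le-i\}$ with its holes filled. Then $K_1\supset\dots\supset K_h\ni u$. Each edge in the boundary $\partial K_i$ leads from a site of $K_i$ with $\xi\le-i$ to a site with $\xi>-i$. Hence $\xi'=\xi+\sum_i\mathbf 1_{K_i}$ satisfies $\|\xi'\|=\|\xi\|-\sum_i|\partial K_i|$.

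The set $\Delta_\gamma^+\cup(\mathbb Z^2\setminus D)$ is infinite and connected, and $\xi\ge0$ on it, so it misses every $K_i$. A site of $\Delta_\gamma^-\cap K_i$ has a neighbor in this set, so it has $\xi\le-i$. Therefore $\xi'$ is supported in $D$ and satisfies (2.6). It follows that a given sequence $(K_i)$ occurs with probability at most $\prod_ie^{-\beta|\partial K_i|}$.

The choice $K_i=\{u\}$ has weight $e^{-4\beta}$. All other choices of $K_i$ have total weight at most $\sum_{n\ge6}n4^ne^{-\beta n}\le\frac12e^{-4\beta}$. By nesting, the indices with $K_i\ne\{u\}$ are $1,\dots,j$ for some $j\ge0$. Summing over $j$ gives the bound $e^{-4\beta h}\sum_{j\ge0}2^{-j}$. ∎

### 2.4. The free contour

Let $\Gamma^a=\bigcup_b\Gamma^{a,b}$ be the set of contours that start at $(0,a)$ and have a free right endpoint. The total weight $\mathcal Z=\sum_{\gamma\in\Gamma^a}q(\gamma)$ does not depend on $a$.

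**Proposition 2.2.** *Fix $\beta$ large and a continuous $f:[0,1]\to\mathbb R$ with $f(0)=0$. There is $c>0$ such that, for all large $\ell$, we have $\mathcal Z<\infty$, and the contours in $\Gamma^a$ contained in*

$$\big\{(x,y):\ |y-a-\sqrt\ell\,f(x/\ell)|\le\tfrac12\sqrt\ell\,\big\}$$

*have total $q$-weight at least $c\mathcal Z$.*

## 3. Proof of Theorem 1.1 modulo Proposition 2.2

Throughout this section $L$ is large, and

$$N=\lceil3L^{1/3}\rceil,\qquad\ell=N^2,\qquad r=\lfloor\tfrac14\log L\rfloor .$$

Translate $\Lambda_L$ horizontally so that $I_0\subset\{|x-\ell/2|\le\ell/8\}$. The box still lies in $\{y\ge1\}$.

Fix $h\in\{H-1,H\}$ and put $\psi=\varphi-h+1$, so that the high sites are those with $\varphi\ge h$. Say that a site $u$ *has an arm* if a $*$-path of high sites joins it to a site at distance $r$ from $u$. This event is increasing, and it depends only on the heights within distance $r$ of $u$.

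**Proposition 3.1.** *Let $1\le t\le N$. Let $B$ be the event that some site of*

$$\mathfrak M=\{(x,y):|x-\ell/2|\le\ell/8,\ 1\le y\le t\}$$

*has an arm. Let $E$ be the event that every component of $\{\varphi>h\}$ has diameter at most $\log^2L$. Then*

$$\pi^0_{\Lambda_L}(B\cap E)\le C\,\frac{t+r}{N}.$$

*Proof of Theorem 1.1.* We may assume that $\delta<1$. Work on the event in the theorem quoted from [5], and let $h\in\{H-1,H\}$ be the height of $\mathcal L_0$. Each component of $\{\varphi>h\}$ is surrounded by an $(h+1)$-level line. That loop is not macroscopic, so $E$ holds.

Suppose that $\underline\rho(x)<\delta L^{1/3}$ for some $x\in I_0$, and take $t=\delta L^{1/3}+1$. The high sites bordering $\mathcal L_0$ form a $*$-connected set that contains some $u\in\mathfrak M$. If all of them were within distance $r-1$ of $u$, the loop would have at most $4(2r-1)^2<\log^2L$ bonds. Hence $u$ has an arm, and $B$ holds. Now apply Proposition 3.1 to both values of $h$. ∎

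*Proof of Proposition 3.1.* We proceed in four steps.

**Step 1. Exploring from the outside.** Let

$$Q=[\![1,\ell-1]\!]\times[\![-8N,8N]\!],\qquad R=Q\cap\{y\ge1\}\subset\Lambda_L .$$

Reveal all heights outside $R$. Then reveal the components of $\{\varphi>h\}$ that meet the complement of $R$, together with their neighboring sites. Let $W\subset R$ be the set of unrevealed sites.

Given the revealed heights, the law on $W$ is $\pi_W^\tau$. Here $\tau=0$ in $\{y\le0\}$, and $\tau\le h$ at every site adjacent to $W$. Each site of $R\setminus W$ is connected, through revealed sites, to the outside of $R$ across its top, left or right side. On $E$, it also lies within distance $\log^2L+1$ of one of these three sides.

Fix any $W$ and $\tau$ with these properties, and let $p=\pi_W^\tau(B)$. It suffices to prove that $p\le C(t+r)/N$.

**Step 2. Removing the wall.** Extend $W$ downward to

$$D=W\cup(Q\cap\{y\le0\}).$$

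For half-integers $a,b\in[-4N,-2N]$, define $\eta$ on $S\setminus D$ as follows. In columns $0$ and $\ell$ it is given by (2.1), and elsewhere $\eta=\mathbf 1_{\{y>0\}}$. Both $\{\eta=0\}$ and $\{\eta=1\}$ are connected, so Lemma 2.1 applies to $\nu=\widehat\pi_D^\eta$.

Consider the arch

$$g(x)=N\big(32\,\tfrac x\ell(1-\tfrac x\ell)-3\big).$$

It equals $-3N$ at both ends, is at least $3N$ when $|x-\ell/2|\le\ell/4$, and never exceeds $5N$. Let $I_1=\{x\in\mathbb Z:|x-\ell/2|\le\ell/6\}$ and

$$\mathfrak P=\{(x,y)\in S:\ y\le-5N,\ \text{ or }\ x\in I_1\text{ and }y\le-r\}.$$

In addition to $B$, define three events for $\psi\sim\nu$:

- $A$: no site of $\mathfrak P$ has an arm in $S$;
- $F$: $\psi>-h$ on $D$, which is the floor constraint;
- $G$: a path of high sites joins column $0$ to column $\ell$ within $\{y\le g(x)+\frac32N\}$.

The event $A$ depends only on the heights in $\{y\le0\}$, and $G$ is increasing.

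**Claim 3.2.** *We have $p\,\nu(A\cap F\cap G)\le\nu(A\cap B\cap G)$.*

*Proof.* Fix heights $\zeta>-h$ on $D\setminus W$. Let $\nu_\zeta$ be $\nu$ conditioned on $F$ and on $\psi=\zeta$ there. Under $\nu_\zeta$, the law of $\psi+h-1$ on $W$ is $\pi_W^{\tau'}$. The heights $\tau'$ are nonnegative in $D\setminus W$, and equal $h$ at all other sites adjacent to $W$. Thus $\tau'\ge\tau$ at all of these sites.

The event $B$ is increasing and depends only on heights in $D$, so $\nu_\zeta(B)\ge p$. By the FKG inequality,

$$\nu_\zeta(B\cap G)\ge p\,\nu_\zeta(G).$$

Multiply by $\nu(F\cap\{\psi=\zeta\text{ on }D\setminus W\})$ and sum over those $\zeta$ for which $A$ holds. This gives $\nu(A\cap B\cap F\cap G)\ge p\,\nu(A\cap F\cap G)$. ∎

**Step 3. Passing to the contour.** Define two regions $\mathcal T\subset\mathcal K$ of the strip $[0,\ell]\times\mathbb R$ by

$$\mathcal T=\{|y-g(x)|\le N\},\qquad\mathcal K=\{-5N\le y\le g(x)+2N\}.$$

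Record the minimum of a contour over $I_1$ as

$$m(\gamma)=\min\{y:\chi_\gamma(x,y)=1\text{ for some }x\in I_1\}.$$

**Claim 3.3.** *For every possible contour $\gamma$,*

$$\nu(A\cap F\cap G\mid\gamma)\ge c\,\mathbf 1_{\{\gamma\subset\mathcal T\}}, \tag{3.1}$$

$$\nu(A\cap B\cap G\mid\gamma)\le\mathbf 1_{\{\gamma\subset\mathcal K\}}\big(\mathbf 1_{\{-r<m(\gamma)\le t+r\}}+L^{-1}\big). \tag{3.2}$$

*Proof.* Note that $|D|\le CL$ and $e^{-4\beta h}\le e^{8\beta}/L$. By Lemma 2.1(iii), $\nu(F\mid\gamma)$ is bounded below by a positive constant. By Lemma 2.1(ii), with conditional probability at least $1-L^{-1}$,

$$\text{no arm is contained in }\{\chi_\gamma=0\}. \tag{3.3}$$

Suppose that $\gamma\subset\mathcal T$. Then the path $\Delta_\gamma^+$ realizes $G$. Every site within distance $r$ of $\mathfrak P$ lies below $\mathcal T$, so it has $\chi_\gamma=0$. Hence (3.3) implies $A$, which proves (3.1).

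For (3.2), we examine the three events in turn.

On $G$, the contour starts below a left–right path of high sites and cannot cross it. So $\gamma\subset\{y\le g(x)+2N\}$.

On $A$, we have $\chi_\gamma=0$ throughout $\mathfrak P$. Indeed, otherwise the lowest site with $\chi_\gamma=1$ in some column would lie in $\mathfrak P\cap\Delta_\gamma^+$, and every site of the path $\Delta_\gamma^+$ has an arm. It follows that $\gamma\subset\{y\ge-5N\}$ and $m(\gamma)>-r$.

On $B$, if (3.3) holds, then some site within distance $r$ of $\mathfrak M$ has $\chi_\gamma=1$. Its column belongs to $I_1$, so $m(\gamma)\le t+r$. ∎

**Step 4. Averaging over translations.** The region $\mathcal K$ lies in $\{-5N\le y\le7N\}$. Within distance $N$ of columns $0$ and $\ell$, it lies in $\{y\le-N+32\}$. By Step 1, $\mathcal K$ is therefore at distance at least $N/2$ from $S^\circ\setminus D$.

Consequently every $\gamma\in\Gamma^{a,b}$ contained in $\mathcal K$ is a possible contour under $\nu$. Such a contour has $|\gamma|\le CL$, since it repeats no bond. By (2.5), its weight satisfies $\frac12\le q_D(\gamma)/q(\gamma)\le2$.

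Now insert Claim 3.3 and Lemma 2.1(i) into Claim 3.2. The normalizing constant of $\nu$ cancels, and we obtain

$$p\sum_{\gamma\in\Gamma^{a,b},\ \gamma\subset\mathcal T}q(\gamma)\ \le\ C\sum_{\gamma\in\Gamma^{a,b}}q(\gamma)\big(\mathbf 1_{\{-r<m(\gamma)\le t+r\}}+L^{-1}\big). \tag{3.4}$$

Sum (3.4) over all half-integers $a,b\in[-4N,-2N]$.

On the left we get $p$ times the weight of all contours in $\mathcal T$, because their endpoints automatically lie in this range. There are at least $N$ values of $a$ with $|a+3N|\le N/2$. For each of them, the tube in Proposition 2.2 with $f(s)=32s(1-s)$ is contained in $\mathcal T$. So the left side is at least $cpN\mathcal Z$.

On the right, drop the restriction on $b$ and group the contours that are vertical translates of each other. Translation by $k$ preserves $q$ and adds $k$ to $m$. Hence at most $t+2r$ contours in each group satisfy $-r<m\le t+r$. Since $a$ takes $2N$ values, the right side is at most $C(t+2r+2N/L)\mathcal Z$.

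Dividing by $N\mathcal Z$ gives $p\le C(t+r)/N$. ∎

## 4. The effective random walk and proof of Proposition 2.2

### 4.1. Nonnegative decorations

In this section $J$ denotes a bounded open interval with integer endpoints, and $|J|$ is its length. Let $n_J(\gamma)$ count the visits of $\gamma$ to vertices with abscissa in $J$. Each half-integer lies in exactly $k$ intervals of length $k$, so

$$\sum_J\varepsilon^{|J|}n_J(\gamma)=\kappa|\gamma|,\qquad\text{where }\kappa=\sum_{k\ge1}k\varepsilon^k .$$

The *span* of a cluster is the smallest $J$ containing the horizontal projection of its bonds. A cluster of span $J$ has size at least $|J|$. It is supported in $S^\circ$ exactly when $J\subset(0,\ell)$. For such $J$, put

$$\theta_J(\gamma)=\varepsilon^{|J|}n_J(\gamma)-\sum_{\substack{\mathcal C\text{ of span }J\\ \mathcal C\text{ forbidden by }\gamma}}\Phi(\mathcal C).$$

This depends only on the part of $\gamma$ in $J\times\mathbb R$, and it is invariant under joint translations of $J$ and $\gamma$. By (2.4),

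$$0\le\theta_J(\gamma)\le2\varepsilon^{|J|}n_J(\gamma). \tag{4.1}$$

Define

$$\tilde q(\gamma)=\exp\Big(-(\beta+\kappa)|\gamma|+\sum_{J\subset(0,\ell)}\theta_J(\gamma)\Big).$$

Then $\log(q/\tilde q)=\sum_{J\not\subset(0,\ell)}\varepsilon^{|J|}n_J$. A nonzero term of this sum has $0\in J$ or $\ell\in J$. Therefore

$$\tilde q\le q\le\tilde q\,e^{U_0+U_\ell},\qquad\text{where }U_x(\gamma)=\sum_{J\ni x}\varepsilon^{|J|}n_J(\gamma). \tag{4.2}$$

### 4.2. Irreducible animals

An *animal* is a pair $\omega=(\gamma,\mathcal J)$, considered up to translation. Here $\gamma$ is a contour in a strip of some width $X(\omega)\ge1$, and $\mathcal J$ is a set of intervals $J\subset(0,X(\omega))$. Let $Y(\omega)$ be the vertical displacement of $\gamma$, and let $|\omega|=|\gamma|$. Give $\omega$ the weight

$$w(\omega)=e^{-(\beta+\kappa)(|\gamma|-X(\omega))}\prod_{J\in\mathcal J}\big(e^{\theta_J(\gamma)}-1\big)\ \ge0 .$$

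For a contour of width $\ell$, expanding the product of the factors $e^{\theta_J}$ gives

$$\sum_{\mathcal J}w(\gamma,\mathcal J)=e^{(\beta+\kappa)\ell}\,\tilde q(\gamma). \tag{4.3}$$

An integer $0<x<X(\omega)$ is a *cut* if $\gamma$ crosses column $x$ exactly once and no interval of $\mathcal J$ contains $x$. An animal with no cuts is *irreducible*.

At a cut, $\chi_\gamma$ is a step function in column $x$, as in (2.1). So the two parts of $\gamma$ are again contours. Conversely, any two contours can be concatenated by gluing their functions $\chi$. Cutting at all cuts thus identifies animals with finite sequences of irreducible animals. The weight $w$ is multiplicative under this identification, by the locality of $\theta_J$.

**Lemma 4.1.** *We have $\sum_{\omega\text{ irreducible}}w(\omega)\,e^{|\omega|}<\infty$.*

*Proof.* Fix a contour $\gamma$ of width $X$ and length $X+k$. If $\gamma$ crosses column $x$ more than once, it visits abscissa $x+\frac12$ more than once. So this happens for at most $k$ columns. An irreducible animal $(\gamma,\mathcal J)$ must therefore have $\sum_{J\in\mathcal J}|J|\ge X-1-k$.

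We use this, then the inequality $1+s(e^\theta-1)\le e^{s\theta}$ for $s\ge1$, and then (4.1):

$$
\begin{aligned}
\sum_{\mathcal J:\ (\gamma,\mathcal J)\text{ irreducible}}\ \prod_{J\in\mathcal J}(e^{\theta_J}-1)
&\le e^{4(k+1-X)}\prod_{J\subset(0,X)}\big(1+e^{4|J|}(e^{\theta_J}-1)\big)\\
&\le e^{4(k+1-X)}\exp\Big(2|\gamma|\sum_{j\ge1}j(e^4\varepsilon)^j\Big)\\
&\le e^{4(k+1-X)+|\gamma|}.
\end{aligned}
$$

Multiply by $e^{-(\beta+\kappa)k}\le e^{-8k}$. The irreducible animals with contour $\gamma$ then have total weight at most $e^{4-3|\gamma|}$. Up to translation there are at most $3^n$ contours of length $n$, and $3e^{-2}<1$. ∎

The straight contour of width $1$, with $\mathcal J=\emptyset$, has weight $1$. By Lemma 4.1 and continuity, there is $\lambda\ge0$ such that

$$\mathbf p(\omega)=w(\omega)e^{-\lambda X(\omega)}$$

is a probability distribution on irreducible animals. Let $\omega_1,\omega_2,\dots$ be independent with law $\mathbf p$, and write $X_i=X(\omega_i)$ and $Y_i=Y(\omega_i)$. Then

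$$\mathbb E\,e^{|\omega_1|}<\infty,\qquad\mathbb P(X_1=1)>0,\qquad\mathbb E\,Y_1=0,\qquad\mathbb E\,Y_1^2>0 .$$

The mean vanishes because left–right reflection preserves $\mathbf p$ and changes the sign of $Y$. The variance is positive because the contour of width $1$ with one upward step has positive weight.

Concatenate the $\omega_i$ starting from $(0,a)$. Let $\mathcal H_\ell$ be the event that $X_1+\dots+X_n=\ell$ for some $n\ge0$. On this event, let $\boldsymbol\gamma\in\Gamma^a$ be the contour formed by those $n$ pieces. By (4.3),

$$\tilde q(\gamma)=M\,\mathbb P(\mathcal H_\ell,\ \boldsymbol\gamma=\gamma),\qquad\text{where }M=e^{(\lambda-\beta-\kappa)\ell}. \tag{4.4}$$

### 4.3. Proof of Proposition 2.2

We show that $\mathcal Z\le CM$, and that the contours in the tube have weight at least $cM$.

**Upper bound.** Left–right reflection preserves $\tilde q$ and exchanges $U_0$ with $U_\ell$. Since $e^{U_0+U_\ell}\le\frac12(e^{2U_0}+e^{2U_\ell})$, equations (4.2) and (4.4) give

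$$\mathcal Z\le M\,\mathbb E\big[e^{2U_0(\boldsymbol\gamma)};\,\mathcal H_\ell\big].$$

The vertices of the $i$-th piece have abscissa at least $i-\frac12$. Each visit in that piece thus contributes at most $\sum_{k>i}k\varepsilon^k\le2^{-i-1}$ to $U_0$. Hence $2U_0\le\sum_{i\ge1}2^{-i}|\omega_i|$, and by convexity

$$\mathcal Z\le M\sum_{i\ge1}2^{-i}\,\mathbb E\,e^{|\omega_i|}=M\,\mathbb E\,e^{|\omega_1|}.$$

**Lower bound.** Since $q\ge\tilde q$, by (4.4) it suffices to show that, with probability at least $c$, the event $\mathcal H_\ell$ holds and $\boldsymbol\gamma$ lies in the tube.

With probability $1-o(1)$, each of the first $\ell$ pieces has length at most $\log^2\ell$. Consider the polygonal line through the points

$$\Big(\ell^{-1}\sum_{i\le n}X_i,\ \ \ell^{-1/2}\sum_{i\le n}Y_i\Big),\qquad n\ge0 .$$

By Donsker's theorem and the law of large numbers, it converges weakly on $[0,1]$ to the graph of a Brownian motion with variance $\mathbb EY_1^2/\mathbb EX_1$. This Brownian motion stays within $\frac18$ of $f$ with positive probability.

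Let $T$ be the first $n$ with $X_1+\dots+X_n\ge\ell-\ell^{1/3}$. Let $\mathcal A$ be the event that the first $T$ pieces end at or before column $\ell$ and stay within vertical distance $\frac14\sqrt\ell$ of the curve $a+\sqrt\ell f(x/\ell)$. The preceding paragraph shows that $\mathbb P(\mathcal A)\ge c$ for large $\ell$.

Every $\mathbb P(\mathcal H_j)$ is positive, and $\mathbb P(\mathcal H_j)\to1/\mathbb EX_1$ by the renewal theorem. The strong Markov property at time $T$ therefore gives

$$\mathbb P(\mathcal A\cap\mathcal H_\ell)\ge\mathbb P(\mathcal A)\,\inf_{j\ge0}\mathbb P(\mathcal H_j)\ge c .$$

On $\mathcal A\cap\mathcal H_\ell$, at most $\ell^{1/3}$ pieces of $\boldsymbol\gamma$ come after the first $T$. Outside an event of probability $o(1)$, their total length is at most $\ell^{1/3}\log^2\ell=o(\sqrt\ell)$. Since $f$ is continuous, they too lie in the tube. This proves Proposition 2.2 and completes the proof of Theorem 1.1. ∎
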